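\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\medskip\noindent\emph{Proof. }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\partset}[1]{{\mathcal P}_{#1}}

\begin{document}

\title[Lowering the level of 2-cylindric partitions]
{Cylindric partitions, level lowering and the Andrews-Gordon-Bressoud identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Foda-Welsh sum expression for the generating function
of 2-cylindric partitions with bounded entries. At level $d$, these generating
functions are the unique solution of a linear recurrence with two boundary conditions.
We show that an elementary substitution turns this system into the same system at
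level $d-2$. The sum expression follows by iteration, for odd and even levels at once.
The proof uses no abaci, lattice paths, determinants or Bailey pairs, and the only
$q$-series identity that it needs is Euler's expansion of $1/(z;q)_\infty$.

The same recurrence also gives the product expression, by way of Jacobi's triple
product, and hence the Andrews-Gordon-Bressoud identities.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

\noindent{\it
We describe the theorem of Foda and Welsh, the known routes to it, and the observation
that shortens its proof.
}

\subsection{Rogers-Ramanujan-type identities from cylindric partitions}
The Rogers-Ramanujan identities were extended to all odd moduli by Gordon
\cite{gordon} and Andrews \cite{andrews.1974}, and to even moduli by Bressoud
\cite{bressoud.1980}. Foda and Welsh \cite{foda.welsh} showed that both sides of
each Andrews-Gordon-Bressoud (AGB) identity, divided by $\prod_{n\ge1}(1-q^n)$, count
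the two-row case of the cylindric partitions of Burge \cite{burge} and of Gessel and
Krattenthaler \cite{gessel.krattenthaler}. The product side is a case of a formula
of Borodin \cite{borodin}. The sum side is a limit of the main theorem of
\cite{foda.welsh}, which counts the 2-cylindric partitions of level $d$ with no entry
larger than $a$. It is restated below as Theorem {\bf \ref{main}}.

\subsection{Earlier proofs}
\label{earlier}
Three routes to this theorem are available.

\subsubsection{Paths}
The proof in \cite{foda.welsh} passes from cylindric partitions to abaci, and from
these to decorated versions of Bressoud's lattice paths \cite{bressoud.1989}, which are
counted by means of a transform that raises their peaks. Odd and even levels need
different sets of paths. A related decomposition of cylindric partitions, which works
with their horizontal slices, is due to Kur\c{s}ung\"oz and \"Omr\"uuzun Seyrek
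\cite{kursungoz.seyrek}.

\subsubsection{Determinants and Bailey pairs}
As pointed out in \cite[Section 5.2]{foda.welsh}, one can instead specialise the
determinant formula of \cite{gessel.krattenthaler} to an alternating-sign sum, and
transform that sum using the Bailey chain and lattice \cite{andrews.1984, aab}.
Chern, Nguyen, Tran and Wakhare \cite{cntw} have recently taken the corresponding route
for three rows. For two rows, Warnaar \cite[(7.24), (7.25)]{warnaar} has given finite
analogues of the theorem, from which it follows in a limit.

\subsubsection{Functional equations}
Corteel and Welsh \cite[Proposition 3.1]{corteel.welsh} found functional equations that
determine the generating functions at any fixed level. One may therefore take the
multiple sums as given, and check that they solve these equations. Russell \cite{russell},
who met the same equations in a problem on coloured partitions, carries out this check,
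first for the odd moduli and then for the even moduli.

\subsection{Purpose of this work}
Our starting point is the two-row case of the Corteel-Welsh equations, which we re-derive
in a few lines. We do not substitute any multiple sum into them. Instead, we observe that
the equations reproduce themselves: if their solution at level $d$ is multiplied by
$(z;q)_\infty$, and the coefficient of $z^n$ is then divided by $q^{n^2}$, the result
solves the equations at level $d-2$, boundary conditions included. This reduces the theorem
to levels $0$ and $1$, where the objects being counted are ordinary partitions.

The equations, and the normalisation by an infinite product, are due to Corteel and Welsh.
The resulting relation between levels $d$ and $d-2$ is also known. It is obtained for paths
in \cite[Lemmas 9 and 15]{foda.welsh}, its kernel is that of Bailey's lemma, and Burge
\cite{burge} used transforms of the same kind for pairs of partitions. Our contribution is
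the derivation of this relation from the equations alone, which we have not found in the
literature.

\subsection{Outline of contents}
Section {\bf \ref{cylindric}} fixes the notation, and section {\bf \ref{results}} states
the results. The proof of the main theorem occupies sections {\bf \ref{recurrence}} and
{\bf \ref{sum.side}}. Section {\bf \ref{product.side}}, on which that proof does not depend,
supplies the product side. Section {\bf \ref{discussion}} compares the proof with the
earlier ones.

\section{Cylindric partitions with two rows}
\label{cylindric}

\noindent{\it
We define the generating functions, and rewrite them in terms of conjugate partitions.
}

\subsection{Notation}
Let $(z;q)_n=(1-z)(1-zq)\cdots(1-zq^{n-1})$ for $0\le n\le\infty$, and let
$1/(q;q)_n=0$ for $n<0$. All series are formal. Their coefficients, as power series
in $z$, lie in the field $\QQ((q))$ of Laurent series in $q$.

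We write $\partset{a}$ for the set of integer sequences $u=(u_1,\ldots,u_a)$ with
$u_1\ge\cdots\ge u_a\ge0$, and $|u|=u_1+\cdots+u_a$. These are the partitions with at most
$a$ parts, and their generating function is $1/(q;q)_a$. We will use Euler's expansion
\cite[(II.1)]{gasper.rahman},
\begin{equation}\label{Eq:Euler}
\frac{1}{(z;q)_\infty}=\sum_{m\ge0}\frac{z^m}{(q;q)_m}.
\end{equation}

\subsection{Definition of 2-cylindric partitions}
Let $0\le i\le d$. A 2-cylindric partition of level $d$ and profile $[d-i,i]$ is a pair of
partitions $\alpha=(\alpha_1,\alpha_2,\ldots)$ and $\beta=(\beta_1,\beta_2,\ldots)$, each
padded with zeros, such that
\begin{equation}\label{Eq:Cyl}
\alpha_j\ge\beta_{j+i},\qquad \beta_j\ge\alpha_{j+d-i}\qquad(j\ge1).
\end{equation}
Let $C_{d,i}(a)$ be the sum of $q^{|\alpha|+|\beta|}$ over all such pairs with
$\alpha_1,\beta_1\le a$, and let $C_{d,i}$ be the same sum without this bound.%
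\footnote{\,
In \cite{foda.welsh}, these are the arrays $\pi$ of type $(\infty^2)/(i,0)/d$, with
$\pi_{1,i+j}=\alpha_j$ and $\pi_{2,j}=\beta_j$. The two generating functions are denoted there by
$C^2_\Lambda(a)$ and $C^2_\Lambda$, where $\Lambda=[d-i,i]$.
}

\subsection{Conjugate partitions}
Let $u,v\in\partset{a}$ be the conjugates of $\alpha,\beta$. Thus, for $1\le m\le a$, we have
$\alpha_j\ge m$ exactly when $j\le u_m$, and $\beta_j\ge m$ exactly when $j\le v_m$.
The two conditions \eqref{Eq:Cyl} then say that $v_m-i\le u_m$ and $u_m-(d-i)\le v_m$ for
each $m$. Therefore
\begin{equation}\label{Eq:Pairs}
C_{d,i}(a)=
\sum_{\substack{u,v\in\partset{a}\\ 0\le i+u_m-v_m\le d\ \ (1\le m\le a)}} q^{|u|+|v|}.
\end{equation}
The right side makes sense for every integer $i$, and we use it to define $C_{d,i}(a)$ when
$i$ lies outside $0\le i\le d$. In particular, $C_{d,i}(0)=1$ for all $i$. Exchanging $u$ and
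$v$ shows that $C_{d,i}(a)=C_{d,d-i}(a)$.

\subsubsection{Example}
For $d=3$, $i=1$ and $a=3$, the pair $\alpha=(3,2,2)$, $\beta=(3,3,1)$ satisfies
\eqref{Eq:Cyl}. Here $u=(3,3,1)$ and $v=(3,2,2)$, and the values of $i+u_m-v_m$ are $1,2,0$.

\section{Outline of results}
\label{results}

\noindent{\it
We state the theorem and corollary of Foda and Welsh, treating odd and even levels together.
}

\subsection{Main results}
Let $k=\lfloor d/2\rfloor$. Set $f=1$ if $d$ is odd, and $f=2$ if $d$ is even.

\begin{theorem}\label{main}
\cite[Theorem 3]{foda.welsh}
For $d\ge2$, $0\le i\le k$ and $a\ge0$,
\begin{equation}\label{Eq:Main}
C_{d,i}(a)=
\sum_{a\ge\lambda_1\ge\cdots\ge\lambda_k\ge0}
\frac{q^{\lambda_1^2+\cdots+\lambda_k^2+\lambda_{i+1}+\cdots+\lambda_k}}
{(q;q)_{a-\lambda_1}(q;q)_{\lambda_1-\lambda_2}\cdots
 (q;q)_{\lambda_{k-1}-\lambda_k}(q^f;q^f)_{\lambda_k}}.
\end{equation}
\end{theorem}

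\noindent In \cite{foda.welsh}, a factor $1/(q^f;q^f)_a$ is taken outside the sum, so that the
summand contains a generalised $q$-multinomial coefficient. Letting $a\to\infty$, coefficient
by coefficient in $q$, we obtain

\begin{corollary}\label{limit}
\cite[Corollary 4]{foda.welsh}
For $d\ge2$ and $0\le i\le k$,
\begin{equation}\label{Eq:Limit}
C_{d,i}=\frac{1}{(q;q)_\infty}
\sum_{\lambda_1\ge\cdots\ge\lambda_k\ge0}
\frac{q^{\lambda_1^2+\cdots+\lambda_k^2+\lambda_{i+1}+\cdots+\lambda_k}}
{(q;q)_{\lambda_1-\lambda_2}\cdots
 (q;q)_{\lambda_{k-1}-\lambda_k}(q^f;q^f)_{\lambda_k}}.
\end{equation}
\end{corollary}

\subsection{Plan of proof}
Lemma {\bf \ref{characterise}} characterises $C_{d,i}(a)$ by a recurrence in $a$.
Lemma {\bf \ref{lower}} uses this to express level $d$ in terms of level $d-2$.
Applying it $k$ times gives Theorem {\bf \ref{main}}.

\section{The recurrence and the lowering of the level}
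\label{recurrence}

\noindent{\it
We derive a system of equations for each level, and transform the system at level $d$ into
that at level $d-2$.
}

\subsection{The system at level $d$}
For $d\ge0$, consider unknowns $c_i(a)\in\QQ((q))$, where $-1\le i\le d+1$ and $a\ge0$. The
\emph{system at level $d$} consists of the initial conditions $c_i(0)=1$ and, for $a\ge1$, the
equations
\begin{subequations}\label{Eq:System}
\begin{gather}
\label{Eq:Rec}
(1+q^{2a})\,c_i(a)-q^a\bigl(c_{i-1}(a)+c_{i+1}(a)\bigr)=c_i(a-1)
\qquad(0\le i\le d),\\
\label{Eq:Bdy}
c_{-1}(a)=q^a c_0(a),\qquad c_{d+1}(a)=q^a c_d(a).
\end{gather}
\end{subequations}

\begin{lemma}\label{characterise}
The system at level $d$ has the unique solution $c_i(a)=C_{d,i}(a)$.
\end{lemma}

\Proof
Let $a\ge1$, and consider the pairs $(u,v)$ in \eqref{Eq:Pairs}. Subtracting $1$ from each
of $u_1,\ldots,u_a$ shows that the pairs with $u_a>0$ contribute $q^aC_{d,i+1}(a)$.
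In the same way, those with $v_a>0$ contribute $q^aC_{d,i-1}(a)$, and those with both $u_a>0$
and $v_a>0$ contribute $q^{2a}C_{d,i}(a)$. If $0\le i\le d$, then the pairs with $u_a=v_a=0$
contribute $C_{d,i}(a-1)$, and inclusion-exclusion gives \eqref{Eq:Rec}. If $i=-1$, then every
pair has $u_a>0$, and if $i=d+1$, then every pair has $v_a>0$. This gives \eqref{Eq:Bdy}.

Once the values $c_i(a-1)$ are known, \eqref{Eq:System} is a set of $d+3$ linear equations for
the $d+3$ values $c_i(a)$. Its matrix is congruent to the identity modulo $q$, and is therefore
invertible. Uniqueness follows by induction on $a$.
\cqfd

\subsection{From level $d$ to level $d-2$}

\begin{lemma}\label{lower}
For $d\ge2$, $0\le i\le d$ and $a\ge0$,
\begin{equation}\label{Eq:Lower}
C_{d,i}(a)=\sum_{n=0}^{a}\frac{q^{n^2}}{(q;q)_{a-n}}\,C_{d-2,i-1}(n).
\end{equation}
\end{lemma}

\Proof
Let $F_i(z)=\sum_{a\ge0}C_{d,i}(a)z^a$. Equations \eqref{Eq:System} also hold at $a=0$, if we
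set $c_i(-1)=0$. Multiplying \eqref{Eq:Rec} by $z^a$ and summing over $a$ then gives
\begin{equation*}
(1-z)F_i(z)+F_i(zq^2)=F_{i-1}(zq)+F_{i+1}(zq)\qquad(0\le i\le d).
\end{equation*}
By \eqref{Eq:Bdy}, $F_{-1}(zq)=F_0(zq^2)$ and $F_{d+1}(zq)=F_d(zq^2)$, so that one term cancels
from each side when $i=0$ or $i=d$. Now multiply through by $(zq;q)_\infty$. In terms of
$G_i(z)=(z;q)_\infty F_i(z)$, the result is
\begin{subequations}\label{Eq:G}
\begin{gather}
\label{Eq:GRec}
G_i(z)+G_i(zq^2)-G_{i-1}(zq)-G_{i+1}(zq)=zq\,G_i(zq^2)\qquad(0<i<d),\\
\label{Eq:GBdy}
G_0(z)=G_1(zq),\qquad G_d(z)=G_{d-1}(zq).
\end{gather}
\end{subequations}
Define $c_{-1}(n),\ldots,c_{d-1}(n)\in\QQ((q))$ by
\begin{equation}\label{Eq:Coeffs}
G_i(z)=\sum_{n\ge0}q^{n^2}c_{i-1}(n)\,z^n\qquad(0\le i\le d).
\end{equation}
Each $c_{i-1}(0)$ equals $1$. For $n\ge1$, compare the coefficients of $z^n$ in \eqref{Eq:G},
and divide by $q^{n^2}$. Since $1+2(n-1)+(n-1)^2=n^2$, we obtain
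\begin{gather*}
(1+q^{2n})\,c_{i-1}(n)-q^n\bigl(c_{i-2}(n)+c_{i}(n)\bigr)=c_{i-1}(n-1)\qquad(0<i<d),\\
c_{-1}(n)=q^nc_0(n),\qquad c_{d-1}(n)=q^nc_{d-2}(n).
\end{gather*}
This is the system at level $d-2$. By Lemma {\bf \ref{characterise}},
$c_{i-1}(n)=C_{d-2,i-1}(n)$. Dividing \eqref{Eq:Coeffs} by $(z;q)_\infty$, and extracting the
coefficient of $z^a$ using \eqref{Eq:Euler}, gives \eqref{Eq:Lower}.
\cqfd

\section{The sum side of the Andrews-Gordon-Bressoud identities}
\label{sum.side}

\noindent{\it
We evaluate the two lowest levels, and descend to them from level $d$.
}

\subsection{Levels $0$ and $1$}
Take $i=0$ and $d\in\{0,1\}$ in \eqref{Eq:Pairs}. Then $0\le u_m-v_m\le d$, so that the pair
$(u,v)$ is recovered from $w=u+v$ as $u_m=\lceil w_m/2\rceil$ and $v_m=\lfloor w_m/2\rfloor$.
If $d=1$, then $w$ ranges over all of $\partset{a}$. If $d=0$, then it ranges over the elements
of $\partset{a}$ whose parts are even. Therefore
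\begin{equation}\label{Eq:Base}
C_{1,0}(a)=\frac{1}{(q;q)_a},\qquad C_{0,0}(a)=\frac{1}{(q^2;q^2)_a}.
\end{equation}

\subsection{Proof of Theorem {\bf \ref{main}}}
Starting from $C_{d,i}(a)$, apply Lemma {\bf \ref{lower}} $k$ times. Call the $j$-th summation
variable $\lambda_j$, and set $\lambda_0=a$. The $j$-th application lowers the level by $2$ and
the second index by $1$, and produces the factor
$q^{\lambda_j^2}/(q;q)_{\lambda_{j-1}-\lambda_j}$.
After $i$ applications, the second index is $0$. Each later application takes it to $-1$, and we
return it to $0$ using \eqref{Eq:Bdy}, in the form
\begin{equation*}
C_{d-2j,-1}(\lambda_j)=q^{\lambda_j}\,C_{d-2j,0}(\lambda_j)\qquad(i<j\le k).
\end{equation*}
Since $i\le k$, the process ends at $C_{d-2k,0}(\lambda_k)$, which by \eqref{Eq:Base} is
$1/(q^f;q^f)_{\lambda_k}$. The product of these factors is the summand of \eqref{Eq:Main}.
\cqfd

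\subsubsection{Example}
At level $3$, which corresponds to the Rogers-Ramanujan identities, one application suffices.
From $C_{1,0}(n)=1/(q;q)_n$ and $C_{1,-1}(n)=q^n/(q;q)_n$, we obtain
\begin{equation*}
C_{3,1}(a)=\sum_{n=0}^a\frac{q^{n^2}}{(q;q)_{a-n}(q;q)_n},\qquad
C_{3,0}(a)=\sum_{n=0}^a\frac{q^{n^2+n}}{(q;q)_{a-n}(q;q)_n}.
\end{equation*}

\section{The product side of the Andrews-Gordon-Bressoud identities}
\label{product.side}

\noindent{\it
We solve the same system in a second way, and deduce the identities.
}

\subsection{An alternating-sign solution}
The following expression is obtained in \cite[Section 5.1]{foda.welsh} from the determinant
formula of \cite{gessel.krattenthaler}. We verify it directly, in the spirit of the elementary
proofs of Bressoud's polynomial identities \cite{bressoud.1983, cigler}.

\begin{lemma}\label{alternating}
Let $p=d+2$. For $0\le i\le d$ and $a\ge0$,
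\begin{equation}\label{Eq:Alt}
C_{d,i}(a)=\sum_{j\in\ZZ}
\frac{(-1)^jq^{\frac12pj(j+1)-j(i+1)}}{(q;q)_{a-j}(q;q)_{a+j}}.
\end{equation}
\end{lemma}

\Proof
Denote the right side, which is a finite sum, by $c_i(a)$ for $-1\le i\le d+1$. Then $c_i(0)=1$.
Replacing $i$ by $i\pm1$ multiplies the $j$-th term by $q^{\mp j}$. Thus \eqref{Eq:Rec} holds
term by term, because
\begin{equation*}
1+q^{2a}-q^a(q^j+q^{-j})=(1-q^{a-j})(1-q^{a+j}),
\end{equation*}
and $(1-q^n)/(q;q)_n=1/(q;q)_{n-1}$ for every integer $n$. Similarly,
\begin{align*}
c_{-1}(a)-q^ac_0(a)&=\sum_{j\in\ZZ}
\frac{(-1)^jq^{\frac12pj(j+1)}}{(q;q)_{a-j-1}(q;q)_{a+j}},\\
c_{d+1}(a)-q^ac_d(a)&=\sum_{j\in\ZZ}
\frac{(-1)^jq^{\frac12pj(j-1)}}{(q;q)_{a-j}(q;q)_{a+j-1}}.
\end{align*}
The first summand changes sign under $j\to-1-j$, and the second under $j\to1-j$. Both sums
therefore vanish, which is \eqref{Eq:Bdy}. The result now follows from Lemma
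{\bf \ref{characterise}}.
\cqfd

\subsection{The identities}
Jacobi's triple product identity \cite[(II.28)]{gasper.rahman} states that
\begin{equation*}
\sum_{j\in\ZZ}(-1)^jt^{\frac12j(j+1)}x^{-j}=(x;t)_\infty(t/x;t)_\infty(t;t)_\infty.
\end{equation*}
Letting $a\to\infty$ in \eqref{Eq:Alt}, and applying this with $t=q^p$ and $x=q^{i+1}$, gives
the two-row case of Borodin's product,
\begin{equation}\label{Eq:Product}
C_{d,i}=\frac{(q^{i+1};q^p)_\infty(q^{p-i-1};q^p)_\infty(q^p;q^p)_\infty}{(q;q)_\infty^2}.
\end{equation}
The equality of \eqref{Eq:Limit} and \eqref{Eq:Product}, multiplied by $(q;q)_\infty$, is the
Andrews-Gordon identity of modulus $2k+3$ when $d$ is odd, and the Bressoud identity of modulus
$2k+2$ when $d$ is even.

\section{Discussion}
\label{discussion}

\subsection{Summary of results}
Theorem {\bf \ref{main}} follows from one inclusion-exclusion, one comparison of coefficients,
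and the generating function of partitions with at most $a$ parts. The parity of the level enters
only through \eqref{Eq:Base}, and the linear terms $\lambda_{i+1}+\cdots+\lambda_k$ come from the
boundary condition \eqref{Eq:Bdy}.

\subsection{Comparison with the earlier proofs}
Lemma {\bf \ref{lower}} replaces the abaci, the two sets of decorated paths, the path transform
and the two bijections of \cite{foda.welsh}. The second route of subsection {\bf \ref{earlier}}
needs the alternating-sign sum \eqref{Eq:Alt}, followed by the summation that underlies Bailey's
lemma, whereas our proof of Theorem {\bf \ref{main}} needs neither. The third route needs the
multiple sum in advance, and identities between its shifted versions. Here the sum appears only
in the last step, as the result of an iteration.

\subsection{Scope of the method}
The argument is not bijective, so it proves the equality of generating functions without
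reproducing the correspondence with paths found in \cite{foda.welsh}. We have not treated the
finite analogues of \cite{warnaar}, or cylindric partitions with more than two rows.

\end{document}
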